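\documentclass[11pt,oneside]{amsart}
\usepackage[body={6in,9in}]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{figure}{section}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ksep}{k^{\mathrm{sep}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\divi}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[On $(2,2)$-decomposable Jacobians]{On the Bruin--Kulkarni theorem for $(2,2)$-decomposable Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
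We give a short proof of the theorem of Bruin and Kulkarni that describes the two factors of a $(2,2)$-decomposable Jacobian of dimension $2g$, over any field of characteristic not $2$.

When the first factor is a hyperelliptic Jacobian, their description of the second has three cases. We obtain all three from one isomorphism, which we prove by counting incidences between the vertices and the edges of a square.
\end{abstract}
\maketitle

\section{Introduction}

We are interested in what a decomposition of the Jacobian of a curve says about the curve. Let $X$ be a curve of genus $2g\geq 2$ over a field $k$ of characteristic not $2$, and let $J_1,J_2$ be principally polarized abelian varieties of dimension $g$ over $k$. One calls $\Jac(X)$ \emph{$(2,2)$-decomposable} into $J_1,J_2$ if there is an isogeny
\[\phi\colon J_1\times J_2\to\Jac(X)\]
over $k$ that pulls the canonical polarization back to twice the product polarization.

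For $g=1$ it is classical that $X$ is then a double cover of a genus $1$ curve. Bruin and Kulkarni proved the following for all $g$, and based their study of genus $4$ curves and the Igusa quartic on it. The isomorphisms in the statement respect the principal polarizations.

\begin{theorem}[{\cite[Theorem~1.1]{BK}}]\label{T:main}
Suppose that $\Jac(X)$ is $(2,2)$-decomposable into $J_1,J_2$. For a suitable ordering of the factors, there is a double cover $X\to C_1$, with $C_1$ of genus $g$, for which $J_1\simeq\Jac(C_1)$ and $J_2\simeq\Prym(X,C_1)$.

Suppose in addition that $C_1$ is hyperelliptic. Then its hyperelliptic quotient is isomorphic to $\PP^1$ over $k$, and the degree $4$ map $X\to C_1\to\PP^1$ has the following properties.
\begin{enumerate}
\item\label{I:dihedral} If it is not geometrically Galois, then its Galois closure $X!$ fits in Diagram~(A), where $C_2$ is hyperelliptic of genus $g$ and $J_2\simeq\Jac(C_2)$.
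\item\label{I:hyp} If $X$ is hyperelliptic, then the map is Galois and fits in Diagram~(B), where $C_2$ is hyperelliptic of genus $g$ and $J_2\simeq\Jac(C_2)$.
\item\label{I:klein} If the map is geometrically Galois and $X$ is not hyperelliptic, then over an extension of $k$ of degree at most $2$ it fits in Diagram~(C), and $J_2\simeq\Jac(C_2)\times\Jac(C_3)$ over that extension.
\end{enumerate}
\end{theorem}

\begin{figure}[ht]
\centering
\begin{minipage}[b]{0.32\textwidth}\centering
\begin{tikzcd}[column sep=small,row sep=small]
& X! \ar[dl]\ar[d]\ar[dr] & \\
X \ar[d] & Z \ar[dl]\ar[d]\ar[dr] & C_2 \ar[d]\\
C_1 \ar[dr] & Y \ar[d] & Q \ar[dl]\\
& \PP^1 &
\end{tikzcd}
\par\smallskip (A)
\end{minipage}
\begin{minipage}[b]{0.32\textwidth}\centering
\begin{tikzcd}[column sep=small,row sep=small]
& X \ar[dl]\ar[d]\ar[dr] & \\
C_1 \ar[dr] & \PP^1 \ar[d] & C_2 \ar[dl]\\
& \PP^1 &
\end{tikzcd}
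\par\smallskip (B)
\end{minipage}
\begin{minipage}[b]{0.32\textwidth}\centering
\begin{tikzcd}[column sep=small,row sep=small]
& X \ar[dl]\ar[d]\ar[dr] & \\
C_1 \ar[dr] & C_2 \ar[d] & C_3 \ar[dl]\\
& \PP^1 &
\end{tikzcd}
\par\smallskip (C)
\end{minipage}
\caption{The three configurations. Every arrow has degree $2$.}
\end{figure}

Over algebraically closed fields, the parts of this theorem have separate histories. Mumford \cite{Mum} showed that Prym varieties of unramified double covers of hyperelliptic curves are products of Jacobians. Dalalyan \cite{Dal} treated covers with two branch points using Diagram~(A); see Levin \cite{Lev} for equations. That diagram is an instance of the \emph{bigonal construction} \cite[\S2.3]{Don}, which produces dual Prym varieties by a theorem of Pantazis \cite{Pan}; see also \cite[\S3]{DL}. Recillas and Rodr\'iguez \cite{RR} reprove the duality by computing kernels of isogenies. For hyperelliptic $X$ see Katsura and Takashima \cite{KT2}, and for a recent account of the Galois towers in terms of branch loci see Saikia \cite{Sai}. We use none of these results.

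The proof in \cite{BK} first separates the possible Galois groups, and excludes the cyclic one by a computation with divisor classes. It then identifies $J_2$, and shows that the hyperelliptic quotient is $\PP^1$, once for each of the three cases. In case~\eqref{I:dihedral} it finds the genus of $C_2$ from the ramification in Diagram~(A), and computes the kernel of an isogeny by matching Weierstrass points. The other two cases need verifications of their own.

We identify $J_2$ \emph{before} distinguishing any cases. View a general fibre of $X\to\PP^1$ as the vertices of a square, whose diagonals are the fibres of $X\to C_1$. The edges of these squares form a possibly disconnected curve $C'$. Sending an edge to the sum of its ends gives a map $\alpha\colon\Jac(C')\to\Jac(X)$, and the square shows that
\[\alpha\alpha^\dagger=1-\tau,\qquad \alpha^\dagger\alpha=2,\]
where $\tau$ is the involution of $X$ over $C_1$ and $\alpha^\dagger$ is the adjoint. It follows formally that $\Jac(C')\simeq J_2$ over $k$ (Proposition~\ref{P:square}). The three cases just record whether $C'$ is geometrically connected and, if not, whether it has a rational component. Weierstrass points play no role, and the genus of $C_2$ is a consequence of the isomorphism. In particular, branch points of $X\to C_1$ in special position need no separate treatment.

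The curve $C'$ and the map $\alpha$ are those of the bigonal construction, whose split case Donagi \cite[\S3]{Don} relates to Mumford's result. Computing the composite of such a correspondence with its transpose is also a familiar device (see \cite{KL}, for instance), and $\alpha^\dagger\alpha=2$ appears in \cite{BK} for case~\eqref{I:dihedral}. Our contribution is the observation that the two identities and Lemma~\ref{L:compare} replace all the case-by-case verifications. To obtain $\tau$ we apply Torelli's theorem just as in \cite{BK} and, earlier, \cite{KT1,Kat}. Lemma~3.1 of \cite{BK} assumes at this step that $\ker\phi$ is the graph of an isomorphism $J_1[2]\to J_2[2]$; in Lemma~\ref{L:cover} below this is part of the conclusion.

\section{Conventions and preliminaries}

Curves are smooth and projective. Those named in the text of Theorem~\ref{T:main} are geometrically connected, but auxiliary curves need not be. For any curve $S$ we write $\Jac(S)=\Pic^0_{S/k}$. Geometrically this is the product of the Jacobians of the components of $S$, with the product polarization.

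A hyperelliptic involution is an involution whose quotient has genus $0$. In genus at least $2$ it is unique, hence central and defined over $k$. If $g=1$, then by the hyperelliptic involution of $C_1$ we mean the one induced by that of the genus $2$ curve $X$.

\subsection{Polarizations}\label{S:pol}
A homomorphism $\alpha\colon (A,\lambda_A)\to (J,\lambda_J)$ of principally polarized abelian varieties has an adjoint $\alpha^\dagger=\lambda_A^{-1}\alpha^\vee\lambda_J$. It pulls $\lambda_J$ back to $n\lambda_A$ exactly when $\alpha^\dagger\alpha=n$. Our hypothesis is thus $\phi^\dagger\phi=2$.\footnote{The definition in \cite{BK} asks for a polarized isogeny through which multiplication by $2$ factors. This is the same condition, even if one allows $\phi^\dagger\phi=n$ for arbitrary $n$. Indeed, degrees give $n\mid 4$, and for $n=1$ or $4$ the map $\phi$ or $\phi/2$ would be a polarized isomorphism, contradicting the irreducibility of the theta divisor of $\Jac(X)$.}
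It implies that $\ker\phi$ is a subgroup of $(J_1\times J_2)[2]$ of order $2^{2g}$, isotropic for the Weil pairing \cite[Proposition~16.8]{MilAV}.

\begin{lemma}\label{L:compare}
Let $\alpha\colon A\to J$ and $\beta\colon A'\to J$ be homomorphisms of principally polarized abelian varieties over $k$ with the same image, such that $\alpha^\dagger\alpha=2$ and $\beta^\dagger\beta=2$. If $\beta$ is injective, then $\alpha=\beta u$ for a polarized isomorphism $u\colon A\to A'$ over $k$.
\end{lemma}

\begin{proof}
The kernel of $\beta$ lies in the \'etale group $A'[2]$, so $\beta$ is a closed immersion. Hence $\alpha=\beta u$ with $u$ surjective. From $2=\alpha^\dagger\alpha=2u^\dagger u$ we get $u^\dagger u=1$.
\end{proof}

We use Torelli's theorem in the following form \cite[Theorem~12.1]{MilJV}; see \cite{Ser} for arbitrary base fields. \emph{If $X$ is geometrically connected of genus at least $2$, then the map $\Aut_k(X)\to\Aut_k(\Jac(X),\lambda)$ is injective, and for each $\epsilon$ in the target, $\epsilon$ or $-\epsilon$ lies in the image.} We use the same letter for an automorphism of a curve and for its action on the Jacobian.

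\subsection{Double covers}\label{S:double}
For a finite map $\pi\colon S\to T$ of curves, the maps $\pi^*$ and $\pi_*$ on Jacobians are adjoint \cite[\S1]{Mum}. If $\pi$ is a double cover with involution $\tau$, then
\begin{equation}\label{E:double}
\pi_*\pi^*=2,\qquad \pi^*\pi_*=1+\tau.
\end{equation}
For disconnected curves these facts follow component by component.

If $S$ is geometrically connected and the double cover $\pi$ is ramified, then $\pi^*$ is injective. Indeed, a nonzero class in the kernel would have order $2$, and $\pi$ would factor geometrically through the unramified double cover defined by that class. The variety $\Prym(S,T)$ is the identity component of $\ker\pi_*$. For covers with two branch points it is polarized by half the restriction of the polarization of $\Jac(S)$.

A double cover of $T$ is obtained by normalizing an equation $z^2=f$, with $f\in k(T)^\times$. We can write
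\begin{equation}\label{E:div}
\divi(f)=B-2D,
\end{equation}
where $B$ is the reduced branch divisor and $D$ is a $k$-rational divisor of degree $\frac12\deg B$. The normalization is smooth exactly when the points of $B$ are defined over $\ksep$, which is automatic if $k$ is perfect. Finally, Riemann--Roch shows that a genus $0$ curve with a $k$-rational divisor of odd degree is isomorphic to $\PP^1$.

\section{A uniform description of the two factors}

Let $\phi_i\colon J_i\to\Jac(X)$ be the restrictions of $\phi$. They satisfy $\phi_i^\dagger\phi_i=2$.

\begin{lemma}\label{L:cover}
For a suitable ordering of $J_1,J_2$, there is an involution $\tau$ of $X$ over $k$ such that
\begin{enumerate}
\item[(a)] $C_1=X/\langle\tau\rangle$ has genus $g$, and $\pi\colon X\to C_1$ has two geometric branch points;
\item[(b)] $\phi_1$ is injective and $J_1\simeq\Jac(C_1)$;
\item[(c)] $\phi_2$ is injective and identifies $J_2$ with $\im(1-\tau)=\Prym(X,C_1)$.
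\end{enumerate}
\end{lemma}

\begin{proof}
The polarized involution $(1,-1)$ of $J_1\times J_2$ is trivial on $2$-torsion, so it descends along $\phi$ to a polarized involution of $\Jac(X)$. Interchanging the factors changes its sign. By Torelli's theorem we may therefore assume that it comes from an involution $\tau$ of $X$. Using \eqref{E:double} we find
\[\im\phi_1=\im(1+\tau)=\im\pi^*,\qquad \im\phi_2=\im(1-\tau).\]
So $C_1$ has genus $g$, and Riemann--Hurwitz gives (a). In particular $\pi^*$ is injective, and Lemma~\ref{L:compare} applied to $\phi_1$ and $\pi^*$ gives (b).

By (b), the projection $\ker\phi\to J_2[2]$ is injective. Both groups have order $2^{2g}$, so it is surjective. If $\phi_2(v)=0$, then $(0,v)$ lies in the isotropic group $\ker\phi$. Hence $v$ is orthogonal to all of $J_2[2]$, and $v=0$. The image of $\phi_2$ lies in $\Prym(X,C_1)$, and both have dimension $g$. They are thus equal, and $\phi_2^\dagger\phi_2=2$ says that the polarizations agree.
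\end{proof}

\subsection{The curve of edges}
From now on, suppose that $C_1$ has a hyperelliptic involution $\iota$. Write $X$ as $z^2=f$ with $f\in k(C_1)$, and take $B,D$ as in \eqref{E:div}. Then $D$ has degree $1$, and so does its image on $C_1/\langle\iota\rangle$. Hence this quotient is $\PP^1$. Let $x\colon C_1\to\PP^1$ be the quotient map, and put
\[\bar f=f\circ\iota,\qquad N=f\bar f\in k(x).\]

Let $W$ be the normalization of
\[\{(p,q)\in X\times X : \pi(q)=\iota\pi(p)\}.\]
The first projection $a\colon W\to X$ is the double cover given by a square root of $\bar f$. Its branch points lie in $\pi^{-1}(\iota B)$, so they are defined over $\ksep$ and $W$ is smooth. The involutions
\[r(p,q)=(p,\tau q),\qquad s(p,q)=(q,p)\]
generate a dihedral group $G$ of order $8$, whose centre is generated by $t(p,q)=(\tau p,\tau q)$. This group acts simply transitively on a general fibre of $W\to\PP^1$, and we have $X=W/\langle r\rangle$ and $C_1=W/\langle r,t\rangle$. We define
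\[b\colon W\to C'=W/\langle s\rangle,\qquad Q=W/\langle s,t\rangle=C'/\langle t\rangle.\]
All of these are defined over $k$.

The function $w=z(p)z(q)$ is fixed by $s$ and $t$ and negated by $r$. So $Q$ is the double cover $w^2=N$ of $\PP^1$. Since $\divi(N)=x_*B-2x_*D$, this cover has at most two branch points. Therefore
\begin{equation}\label{E:Q}
\text{every geometric component of $Q$ has genus $0$.}
\end{equation}

\begin{proposition}\label{P:square}
The map $\alpha=a_*b^*\colon\Jac(C')\to\Jac(X)$ induces a polarized isomorphism $\Jac(C')\simeq J_2$ over $k$.
\end{proposition}

\begin{proof}
Over a general geometric point of $\PP^1$, the fibre $F$ of $X$ consists of the four vertices of the square below, and the fibre $F'$ of $C'$ consists of its four edges.
\[
\begin{tikzcd}[column sep=huge,row sep=large]
p \ar[r,dash,"{e=\{p,q\}}"] \ar[d,dash,"{\{p,\tau q\}}"'] & q \ar[d,dash,"{\{\tau p,q\}}"]\\
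\tau q \ar[r,dash,"{te}"'] & \tau p
\end{tikzcd}
\]
On divisors, $\alpha$ sends an edge to the sum of its two ends, and $\alpha^\dagger=b_*a^*$ sends a vertex to the sum of the two edges through it. Thus
\begin{align*}
\alpha\alpha^\dagger(p)&=2p+q+\tau q=p-\tau p+F,\\
\alpha^\dagger\alpha(e)&=2e+\{p,\tau q\}+\{\tau p,q\}=e-te+F'.
\end{align*}
Every divisor class has a representative that avoids the finitely many excluded fibres. Any two fibres over $\PP^1$ are linearly equivalent, so the terms $F$ and $F'$ contribute nothing to a class of degree $0$. Moreover $1+t=0$ on $\Jac(C')$, because this map factors through $\Jac(Q)$, which is zero by \eqref{E:Q}. On Jacobians we therefore have
\[\alpha\alpha^\dagger=1-\tau,\qquad \alpha^\dagger\alpha=1-t=2.\]
The second identity shows that $\alpha^\dagger$ is surjective. The first then gives $\im\alpha=\im(1-\tau)=\im\phi_2$. Now apply Lemma~\ref{L:compare} to $\alpha$ and $\phi_2$.
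\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
Lemma~\ref{L:cover} gives the first assertion, and we have seen that $C_1/\langle\iota\rangle\simeq\PP^1$. By Proposition~\ref{P:square}, all that is left is to find the components of $C'$.

\emph{Suppose that $N$ is not a square in $\ksep(x)$.} Then it is not a square in $\ksep(C_1)$ either. Otherwise we would have $\ksep(C_1)=\ksep(x,\sqrt N)=\ksep(Q)$, contradicting \eqref{E:Q}. So none of $f,\bar f,f\bar f$ is a square in $\ksep(C_1)$, and $W$ is geometrically connected. Since $\langle r\rangle$ is not normal in $G$, the map $X\to\PP^1$ is not geometrically Galois, and its Galois closure is $X!=W$. We obtain Diagram~(A) with
\[C_2=C',\qquad Z=W/\langle t\rangle,\qquad Y=W/\langle rs\rangle.\]
Here $C_2$ is a double cover of the genus $0$ curve $Q$, and it has genus $g$ because $\Jac(C_2)\simeq J_2$.

\emph{Suppose that $N=h^2$ with $h\in\ksep(x)$.} The only possible conjugates of $h$ are $\pm h$, so $h$ is defined over an extension $k'/k$ of degree at most $2$. Write a general point of $X$ as $(c,z)$ with $c\in C_1$. Then
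\[\sigma(c,z)=(\iota c,\,h/z)\]
is an involution of $X$ over $k'$ that commutes with $\tau$. So $X\to\PP^1$ is Galois over $k'$, with group $\{1,\tau,\sigma,\sigma\tau\}$. The curve $W$ is the disjoint union of the graphs of $\sigma$ and $\sigma\tau$, on which $s$ acts as $\sigma$ and as $\sigma\tau$ respectively. Hence over $k'$ we have
\[C'=C_2\sqcup C_3,\qquad\text{where } C_2=X/\langle\sigma\rangle \text{ and } C_3=X/\langle\sigma\tau\rangle.\]
This gives Diagram~(C) and $J_2\simeq\Jac(C_2)\times\Jac(C_3)$ over $k'$.

Thus the second alternative occurs exactly when $X\to\PP^1$ is geometrically Galois, and \eqref{I:dihedral} and \eqref{I:klein} are proved.

For \eqref{I:hyp}, the hyperelliptic involution of $X$ commutes with $\tau$. It induces an automorphism of $C_1$ with quotient of genus $0$, which must be $\iota$. So $X\to\PP^1$ is Galois over $k$, and we are in the second alternative. The lifts of $\iota$ are $\sigma$ and $\sigma\tau$, and we choose the sign of $h$ so that $\sigma\tau$ is the hyperelliptic one. Then $\sigma$ and $h=z\cdot\sigma^*z$ are defined over $k$, so we can take $k'=k$. Now $C_3$ has genus $0$, so $J_2\simeq\Jac(C_2)$, and the double cover $C_2$ of $\PP^1$ has genus $g$. Finally, $X\to C_3$ has $4g+2$ branch points, so \eqref{E:div} provides a $k$-rational divisor of degree $2g+1$ on $C_3$. Hence $C_3\simeq\PP^1$, and Diagram~(C) becomes Diagram~(B). \qed

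\begin{remark}
The formula for $\divi(N)$ shows that $X\to\PP^1$ is geometrically Galois exactly when $\iota$ interchanges the two points of $B$. If $h$ is not defined over $k$ in that case, Proposition~\ref{P:square} still describes $J_2$ over $k$: it is the Weil restriction of $\Jac(C_2)$ from $k'$ to $k$.
\end{remark}

\begin{remark}
After multiplying $f$ by a square we may assume that $f\neq\bar f$. The function $y=z(p)+z(q)$ is then nonzero on every component of $C'$ and is negated by $t$. This gives the model
\[C'\colon\quad w^2=f\bar f,\qquad y^2=f+\bar f+2w\]
over $k(x)$. In case~\eqref{I:dihedral} these are the equations found in \cite{Lev}. By Proposition~\ref{P:square} they describe $J_2$ in all three cases, with the correct twist over $k$.
\end{remark}

\end{document}
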